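\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Long progressions of primes]{A short proof that the primes contain arbitrarily long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N13, 11B25, 11N36}

\begin{abstract}
We give a short and elementary deduction of the Green--Tao theorem, for every set of positive relative upper density in the primes, from Szemer\'edi's theorem.

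The deduction has two ingredients. The first is a sieve majorant whose distance from $1$ in a Gowers norm is smaller than any prescribed power of $1/\log N$. It is obtained by leaving a range of small primes unsieved. The second is a transference principle which, at this level of accuracy, needs only the classical von Neumann inequality for bounded functions. The linear forms condition, the iterated weighted Cauchy--Schwarz argument and the Goldston--Y{\i}ld{\i}r{\i}m asymptotics all disappear.
\end{abstract}

\maketitle

\section{Introduction}

Van der Corput \cite{vdc} found infinitely many three-term progressions of primes in 1939. The same problem for longer progressions stood until 2004, when Green and Tao \cite{gt} solved it.

\begin{theorem}[Green--Tao]\label{mainthm}
For every $k$ there are infinitely many $k$-term arithmetic progressions of primes.
\end{theorem}

They also obtained the following stronger statement, which is the one we shall prove.

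\begin{theorem}[Szemer\'edi's theorem in the primes]\label{sz-primes}
Let $A$ be a set of primes with $\limsup_{X\to\infty}|A\cap[1,X]|/\pi(X)>0$. Then for every $k$ there are infinitely many $k$-term arithmetic progressions in $A$.
\end{theorem}

The argument of \cite{gt} transfers Szemer\'edi's theorem from the integers to a sieve weight which majorises the primes. Each of its parts has since been simplified: the construction of a dense model by Gowers \cite{gowers-hb} and by Reingold, Trevisan, Tulsiani and Vadhan \cite{rttv}, the counting of progressions by Conlon, Fox and Zhao \cite{cfz,zhao}, and the sieve estimates by Tao \cite{tao-note}. The result is the account in \cite{cfz-exp}. This is the simplest earlier proof known to us, and current work such as \cite{shao-narrow} follows the same plan. A different route is offered by the recent preprint \cite{openai}, which announces bounds in Szemer\'edi's theorem strong enough to reach the primes by density alone. That argument is far longer, and we make no use of it.

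Two substantial pieces of machinery remain in \cite{cfz-exp}. One is the \emph{linear forms condition}, an asymptotic formula for correlations of the majorant along $k2^{k-1}$ linear forms, which is verified using a smooth cutoff, Fourier integrals, and the behaviour of $\zeta$ near its pole. The other is an iterated Cauchy--Schwarz argument on a hypergraph, in which copies of the majorant are carried along as weights so that this condition can be applied. The proof below needs neither. The first is replaced by an upper bound obtained from the triangle inequality and the convergence of $\sum p^{-2}$, and the second by the usual inequality for bounded functions.

As in \cite{gt} and \cite{cfz-exp}, we assume Szemer\'edi's theorem, with no bounds. Beyond that we quote only the minimax theorem, the Weierstrass approximation theorem, and the elementary estimates of Chebyshev and Mertens.

\section{An outline of the proof}

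Here is the one deep result that we use.

\begin{proposition}[Szemer\'edi's theorem \cite{szemeredi}]\label{sz}
For any $k\geq3$ and $\delta>0$ there is an $M\geq 1$ such that every subset of $\{1,\dots,M\}$ with at least $\delta M$ elements contains a $k$-term arithmetic progression.
\end{proposition}

Let $W$ be the product of the primes up to $w$. Following \cite{gt}, we study the set of $n\leq N$ for which $Wn+b$ is prime, through a multiple $f$ of its indicator function with $f\leq\log N$ and mean bounded below. The usual majorant $\nu\geq f$ is made by sieving with the primes greater than $w$. It is therefore biased modulo the primes just above $w$, and the known bound for its distance from $1$ in a Gowers norm is a small negative power of $w$. Since $W$ cannot be allowed to outgrow $N$, we have $w\ll\log N$; this limitation is discussed in \cite[\S1.1]{tw}. A saving of that size does not survive even one use of the trivial bound $f\leq\log N$. This is why earlier proofs must keep the weights $\nu$ at every step.

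Our main observation is that the sieve need not begin where the $W$-trick ends. We take $w$ to be about $\sqrt{\log N}$, but sieve only with primes greater than $z=(\log N)^C$, where $C$ is large in terms of $k$. By Mertens' theorem, ignoring the primes between $w$ and $z$ costs a factor of about $\log z/\log w\approx 2C$ in density. This is a constant, and so is harmless in Szemer\'edi's theorem. In return, the distance from $\nu$ to $1$ becomes a negative power of $z$, and now the trivial bound on $f$ can be used freely. Thus the $W$-trick is needed only to raise the density of the primes to about $\log\log N/\log N$, an effect already noted in \cite[\S2]{gt}. Large values of $w$ also appear in quantitative work such as \cite{rw,tw}.

The transference principle is stated in \S\ref{sec-not} and proved in \S\S\ref{sec-test}--\ref{sec-model}. The majorant is constructed in \S\ref{sec-maj}, where we also deduce Theorem \ref{sz-primes}, and its Gowers norm is estimated in \S\ref{sec-cor}. The sources of the individual ideas are recorded in remarks along the way.

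\section{Notation, and the transference principle}\label{sec-not}

Fix $k\geq3$, and set
\[ s:=2k-2,\qquad m:=2^s. \]
All implied constants may depend on $k$. The letter $N$ denotes a large prime, and $o(1)$ a quantity tending to zero as $N\to\infty$ along some sequence of primes. We identify $\Z_N:=\Z/N\Z$ with $\{1,\dots,N\}$. Functions are real-valued, $\E$ denotes an average (over $\Z_N$ in each variable, unless otherwise indicated), and $\langle f,g\rangle:=\E fg$. Progressions are counted by
\[ T(f_1,\dots,f_k):=\E_{n,d}\,f_1(n+d)f_2(n+2d)\cdots f_k(n+kd), \]
and we abbreviate $T(f,\dots,f)$ to $T(f)$. The averaging argument of Varnavides \cite{varnavides} puts Szemer\'edi's theorem into this language.

\begin{proposition}[Szemer\'edi's theorem for functions]\label{sz-fn}
For each $\delta>0$ there is $c(k,\delta)>0$ such that, if $N$ is large enough, then $T(g)\geq c(k,\delta)$ for all $g:\Z_N\to[0,1]$ with $\E g\geq\delta$.
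\end{proposition}

\begin{proof}
The set $B:=\{g\geq\delta/2\}$ has density at least $\delta/2$. Take $M$ from Proposition \ref{sz} for the density $\delta/4$, and let $N>M$. For random $n,d\in\Z_N$, the set $I:=\{1\leq i\leq M:n+id\in B\}$ has expected size at least $\delta M/2$. So with probability at least $\delta/4$ it has size at least $\delta M/4$, and then it contains one of the at most $M^2$ progressions $\{a+e,\dots,a+ke\}\subseteq\{1,\dots,M\}$. Each of these lies in $I$ with probability $T(1_B)$, because $(n+ad,ed)$ is uniform on $\Z_N^2$. Hence $T(g)\geq(\delta/2)^kT(1_B)\geq(\delta/2)^k\delta/(4M^2)$.
\end{proof}

For $r\geq1$ and $\omega\in\{0,1\}^r$, put $\ell_\omega(x):=x_0+\omega_1x_1+\dots+\omega_rx_r$. The \emph{Gowers norms} \cite{gowers} of $u:\Z_N\to\R$ are given by
\[ \|u\|_{U^r}^{2^r}:=\E_{x\in\Z_N^{r+1}}\prod_{\omega\in\{0,1\}^r}u(\ell_\omega(x)). \]
Writing $\Delta_hu(n):=u(n)u(n+h)$, we see directly from the definition that
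\begin{equation}\label{recursion}
\|u\|_{U^1}=|\E u|,\qquad \|u\|_{U^r}^{2^r}=\E_h\|\Delta_hu\|_{U^{r-1}}^{2^{r-1}}\quad(r\geq2).
\end{equation}

\begin{theorem}[Transference principle]\label{transfer}
Fix $\delta>0$. Suppose that $L=L(N)\geq1$ and $f,u:\Z_N\to\R$ satisfy
\[ 0\leq f\leq L,\qquad \E f\geq\delta,\qquad f\leq1+u,\qquad \|u\|_{U^s}=o(L^{-s}). \]
Then $T(f)\geq c(k,\delta/2)-o(1)$.
\end{theorem}

\begin{remark}
The closest earlier result is in a note of Conlon, Fox and Zhao \cite{cfz-note}. By modifying their weighted Cauchy--Schwarz argument, they sketch a relative Szemer\'edi theorem for majorants with $\|\nu-1\|_{U^{k-1}}=o(\|\nu\|_\infty^{1-k})$. Theorem \ref{transfer} is a variant with a more direct proof, in which only $f$ has to be bounded by $L$. We have not seen it observed before that the primes meet a hypothesis of this kind.
\end{remark}

\section{Test functions, and a generalised von Neumann theorem}\label{sec-test}

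We begin with a standard inequality (cf.\ \cite[Theorem 3.2]{gowers}).

\begin{lemma}[Generalised von Neumann]\label{vn}
Let $c_1,\dots,c_r\in\Z_N$ be non-zero, and let $b_1,\dots,b_r:\Z_N\to[-1,1]$. Then for every $u:\Z_N\to\R$,
\[ \Big|\E_{n,d}\,u(n)\prod_{i=1}^rb_i(n+c_id)\Big|\leq\|u\|_{U^r}. \]
\end{lemma}

\begin{proof}
If $r=1$ the left-hand side is $|\E u|\,|\E b_1|$. If $r\geq2$, the substitution $y=n+c_rd$ turns the average into
\[ \E_y\,b_r(y)\,\E_d\,u(y-c_rd)\prod_{i<r}b_i(y+(c_i-c_r)d). \]
Apply Cauchy--Schwarz in $y$ to remove $b_r$, call the two copies of the inner variable $d$ and $d+h$, and undo the substitution. This bounds the square of the average by
\[ \E_h\,\E_{n,d}\,\Delta_{-c_rh}u(n)\prod_{i<r}\Delta_{(c_i-c_r)h}b_i(n+c_id). \]
By induction this is at most $\E_h\|\Delta_hu\|_{U^{r-1}}$, which is at most $\|u\|_{U^r}^2$ by H\"older's inequality and \eqref{recursion}.
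\end{proof}

\begin{definition}[Test functions]
Let $\F$ be the convex hull of the functions
\begin{equation}\label{basic}
\theta(n)=\E_d\prod_{0<|j|<k}b_j(n+jd),\qquad\text{where } b_j:\Z_N\to[-1,1].
\end{equation}
For $K>0$ we write $K\F:=\{K\theta:\theta\in\F\}$.
\end{definition}

The set $\F$ is a compact convex subset of $[-1,1]^{\Z_N}$. It contains $1$, and $-\F=\F$; in particular $K\F$ increases with $K$.

\begin{lemma}[Products of test functions]\label{product}
If $\theta,\theta'\in\F$ then $\theta\theta'\in\F$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ and $\theta'$ have the form \eqref{basic}. Then
\[ \theta(n)\theta'(n)=\E_h\,\E_d\prod_{0<|j|<k}b_j(n+jd)\,b_j'(n+jd+jh), \]
and for each $h$ the inner average again has the form \eqref{basic}.
\end{proof}

\begin{remark}
Zhao \cite{zhao} uses the same closure property for generalised convolutions. Letting $j$ take both signs allows one class to serve for all $k$ positions in a progression.
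\end{remark}

Given $f_1,\dots,f_k$, define the \emph{dual function in position $j$} by
\[ F(n):=\E_d\prod_{i\neq j}f_i(n+(i-j)d). \]
It does not involve $f_j$, and we have
\begin{equation}\label{dual}
T(f_1,\dots,f_k)=\langle f_j,F\rangle,\qquad F\in K\F\ \text{ whenever }\ K\geq\prod_{i\neq j}\|f_i\|_\infty.
\end{equation}
For the second assertion, rescale the $f_i$ and set the unused functions in \eqref{basic} equal to $1$.

\section{A dense model, and the proof of Theorem \ref{transfer}}\label{sec-model}

In this section $f$, $u$ and $L$ are as in Theorem \ref{transfer}, and $\eta:=\|u\|_{U^s}$. The product in \eqref{basic} has $s$ factors, so Lemma \ref{vn} gives $|\langle u,\theta\rangle|\leq\eta$ for all $\theta\in\F$. Since $f\leq1+u$, it follows that
\begin{equation}\label{key}
\langle f,\theta\rangle\leq\E\theta+K\eta\qquad\text{for all non-negative }\theta\in K\F.
\end{equation}
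This is all that we shall need to know about the majorant.

\begin{lemma}[Dense model]\label{model}
There is a function $g:\Z_N\to[0,1]$ such that $\max_{\theta\in\F}|\langle f-g,\theta\rangle|=o(1)$.
\end{lemma}

\begin{proof}
We follow the method of \cite{gowers-hb,rttv}. The minimax theorem states that $\min$ and $\max$ may be interchanged for a function which is affine in each of two variables, ranging over compact convex subsets of $\R^N$. Writing $t_+:=\max(t,0)$, we therefore have
\[ \min_{0\leq g\leq1}\,\max_{\theta\in\F}\,\langle f-g,\theta\rangle=\max_{\theta\in\F}\big(\langle f,\theta\rangle-\E\theta_+\big). \]
Fix $\varepsilon>0$. By the Weierstrass theorem there is a polynomial $P$ with $t_+\leq P(t)\leq t_++\varepsilon$ on $[-1,1]$. Let $K_\varepsilon$ be the sum of the absolute values of its coefficients. If $\theta\in\F$ then $P(\theta)$ is non-negative, and lies in $K_\varepsilon\F$ by Lemma \ref{product}. So \eqref{key} gives
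\[ \langle f,\theta\rangle\leq\langle f,P(\theta)\rangle\leq\E P(\theta)+K_\varepsilon\eta\leq\E\theta_++\varepsilon+K_\varepsilon\eta. \]
As $\eta=o(1)$, $\varepsilon$ is arbitrary and $-\F=\F$, the minimising $g$ has the required property.
\end{proof}

It remains to compare $T(f)$ with $T(g)$. Lemma \ref{model} controls $f-g$ only when the other entries of $T$ are bounded. The next lemma makes any one entry bounded, at the price of a square root.

\begin{lemma}[Replacing an entry by signs]\label{signs}
Let $\rho:=1+f$, and suppose that $|f_i|\leq\rho$ for $1\leq i\leq k$. Let $F$ be the dual function in position $j$. Then, uniformly in the $f_i$,
\[ T(f_1,\dots,f_k)^2\leq2^{k+2}\,T(f_1,\dots,f_{j-1},\sgn F,f_{j+1},\dots,f_k)+o(1). \]
\end{lemma}

\begin{proof}
Since $\eta=o(L^{-s})$, we see from \eqref{key} that
\begin{equation}\label{rho}
\langle\rho,\theta\rangle\leq\langle 2,\theta\rangle+o(1)\qquad\text{uniformly for non-negative }\theta\in(2L)^s\F.
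\end{equation}
In particular $\E\rho\leq3$ for large $N$. Now $\rho\leq2L$, so $F\in(2L)^{k-1}\F$ by \eqref{dual}, and $F^2\in(2L)^s\F$ by Lemma \ref{product}. Cauchy--Schwarz and \eqref{rho} give
\[ T(f_1,\dots,f_k)^2\leq\langle\rho,|F|\rangle^2\leq\E\rho\cdot\langle\rho,F^2\rangle\leq6\,\E F^2+o(1). \]
Next, placing $F$ itself in position $j$, we have
\[ \E F^2=T(f_1,\dots,F,\dots,f_k)\leq T(\rho,\dots,|F|,\dots,\rho). \]
Replace the $k-1$ copies of $\rho$ on the right by the constant $2$, one at a time. At each step the dual function in the position being changed is non-negative. It is formed from $|F|\leq(2L)^{k-1}$ and $k-2$ functions bounded by $2L$, so it lies in $(2L)^s\F$. By \eqref{rho}, then, each step costs at most $o(1)$, and we arrive at
\[ \E F^2\leq T(2,\dots,|F|,\dots,2)+o(1)=2^{k-1}\E|F|+o(1). \]
Finally, $\E|F|=\langle\sgn F,F\rangle=T(f_1,\dots,\sgn F,\dots,f_k)$.
\end{proof}

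\begin{remark}
This is a form of the \emph{densification} of Conlon, Fox and Zhao \cite{cfz}; see \cite{dk,tt,tw} for versions with signed functions. Those arguments truncate $F$ and estimate the truncation error by correlations of the majorant. Here \eqref{rho} makes that unnecessary.
\end{remark}

\begin{proof}[Proof of Theorem \ref{transfer}]
Take $g$ from Lemma \ref{model}. The difference $T(f)-T(g)$ is a sum of $k$ terms of the form
\[ T_0=T(g,\dots,g,f-g,f,\dots,f), \]
in which every entry is bounded in magnitude by $\rho$. Apply Lemma \ref{signs} in turn to the $k-1$ positions not occupied by $f-g$; the new entries are bounded by $1\leq\rho$, so its hypothesis persists. This produces $T_1,\dots,T_{k-1}$ with
\[ T_{i-1}^2\leq2^{k+2}T_i+o(1)\qquad(1\leq i\leq k-1). \]
In $T_{k-1}$ all the entries other than $f-g$ are bounded by $1$. So by \eqref{dual} we have $T_{k-1}=\langle f-g,\theta\rangle$ for some $\theta\in\F$, and this is $o(1)$. Working backwards, $T_0=o(1)$, and hence $T(f)=T(g)+o(1)$. Since $1\in\F$ we also have $\E g=\E f+o(1)\geq\delta/2$ for large $N$. Proposition \ref{sz-fn} completes the proof.
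\end{proof}

\section{A Gowers uniform majorant for the primes}\label{sec-maj}

From now on $p$ denotes a prime. We shall use Chebyshev's bound $\pi(X)\gg X/\log X$, the existence of a prime in $(x,2x]$ for $x\geq1$, and Mertens' estimate
\begin{equation}\label{mertens}
\log x\ll\prod_{p\leq x}(1-1/p)^{-1}\ll\log x\qquad(x\geq2).
\end{equation}
All three are proved in \cite[Chapter XXII]{hw}.

\begin{proposition}[Majorant for a sifted set]\label{majorant}
Let $R:=N^{1/(7m)}$ and $2\leq z\leq R$. Suppose that $S\subseteq\{1,\dots,N\}$ misses a residue class $a_p\pmod p$ for every $p\in(z,R]$. Then there are a number $H$ and a function $u:\Z_N\to\R$ such that
\[ H1_S\leq1+u,\qquad \frac{\log R}{\log z}\ll H\leq1+\log R,\qquad \|u\|_{U^s}\ll z^{-1/m}. \]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{sz-primes} assuming Proposition \ref{majorant}]
It is enough to prove Theorem \ref{sz-primes} for $k\geq3$. By Chebyshev's bound there are $\alpha>0$ and arbitrarily large $X$ for which $A_X:=A\cap(\sqrt X,X]$ has at least $\alpha X/\log X$ elements. For such an $X$ put
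\[ w:=\sqrt{\log X},\qquad W:=\prod_{p\leq w}p\leq w^w=X^{o(1)}, \]
and choose a prime $N\in(2X/W,4X/W]$. Then $\log N=(1+o(1))\log X$.

The elements of $A_X$ are coprime to $W$. By the pigeonhole principle and \eqref{mertens}, there is a $b$ with $0\leq b<W$ for which $S:=\{n:Wn+b\in A_X\}$ satisfies
\begin{equation}\label{S-large}
\frac{|S|}{N}\geq\frac{\alpha}{4\log X}\cdot\frac{W}{\phi(W)}\gg\alpha\,\frac{\log\log N}{\log N}.
\end{equation}
Here $\phi$ is Euler's function. Note that $S\subseteq[1,N/2)$.

Take $z:=(\log N)^{2km}$, so that $w<z\leq R<\sqrt X$ when $X$ is large. A prime $p\in(z,R]$ divides neither $W$ nor any element of $A_X$, so $S$ misses the class $-b/W\pmod p$. Proposition \ref{majorant} now provides $H$ and $u$ with
\[ f:=H1_S\leq1+u,\qquad\frac{\log N}{\log\log N}\ll H\leq\log N,\qquad\|u\|_{U^s}\ll(\log N)^{-2k}. \]
By \eqref{S-large}, $\E f\geq\delta$ for some $\delta>0$ depending only on $k$ and $\alpha$. As $2k>s$, Theorem \ref{transfer} applies with $L:=\log N$, and gives $T(f)\geq c(k,\delta/2)-o(1)$.

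The terms with $d=0$ contribute at most $L^k/N=o(1)$ to $T(f)$. Thus for large $X$ there are distinct $n_1,\dots,n_k\in S$ forming a progression modulo $N$. Each $n_i-2n_{i+1}+n_{i+2}$ is a multiple of $N$ of magnitude less than $N$, and so is zero. The numbers $Wn_i+b$ therefore form a $k$-term progression in $A$. They all exceed $\sqrt X$, and $X$ can be taken arbitrarily large, so there are infinitely many such progressions.
\end{proof}

We turn to the construction of the majorant. Let $\Q$ be the set of squarefree positive integers, including $1$, whose prime factors all lie in $(z,R]$.

\begin{definition}[The sieve weight]
For $p\in(z,R]$ and $q\in\Q$, define functions on $\Z$ by
\[ e_p(n):=\frac1p-1_{n\equiv a_p\ (\mathrm{mod}\ p)},\qquad e_q:=\prod_{p\mid q}e_p, \]
and set
\[ H:=\sum_{q\in\Q,\ q\leq R}\frac1q,\qquad \nu:=\frac1H\Big(\sum_{q\in\Q,\ q\leq R}e_q\Big)^2. \]
\end{definition}

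\begin{remark}
Up to a translation, $e_q$ is $\mu(q)/q$ times a Ramanujan sum. So $\nu$ is essentially Selberg's weight \cite{selberg}, and Lemma \ref{expansion} below is a version of the Fourier expansion of the enveloping sieve in \cite{rr} and \cite[Proposition 3.1]{gt-rest}.
\end{remark}

\begin{lemma}[$\nu$ is a majorant]\label{size}
We have $H1_S\leq\nu$ and $\log R/\log z\ll H\leq1+\log R$.
\end{lemma}

\begin{proof}
Clearly $\nu\geq0$. On $S$ we have $e_q=1/q$ for every $q$, and so $\nu=H$ there. The upper bound for $H$ is immediate. For the lower bound, write each $n\leq R$ as the product of a square, a squarefree number with no prime factor above $z$, and an element of $\Q$. Since $\sum j^{-2}\leq2$, this and \eqref{mertens} give
\[ \log R\leq\sum_{n\leq R}\frac1n\leq2H\prod_{p\leq z}\Big(1+\frac1p\Big)\ll H\log z.\qedhere \]
\end{proof}

\begin{lemma}[Expansion of $\nu$]\label{expansion}
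We can write $\nu=\sum_{q\in\Q,\ q\leq R^2}\gamma_qe_q$, where $|\gamma_q|\leq\prod_{p\mid q}3$.
\end{lemma}

\begin{proof}
The function $e_p$ takes only the values $1/p$ and $1/p-1$, so
\[ e_p^2=\sigma_p+\tau_pe_p,\qquad\text{where }\ \sigma_p:=\frac{p-1}{p^2},\quad\tau_p:=\frac2p-1. \]
Extend $\sigma$ and $\tau$ multiplicatively to $\Q$; then $0\leq\sigma_q\leq1/q$ and $|\tau_q|\leq1$. Given $q_1,q_2\in\Q$ with greatest common divisor $v$, write $q_1=av$ and $q_2=a'v$. Then
\[ e_{q_1}e_{q_2}=e_{aa'}e_v^2=\sum_{rt=v}\sigma_t\tau_re_{aa'r}. \]
Consequently $H\nu=\sum\sigma_t\tau_re_{aa'r}$, the sum being over pairwise coprime $a,a',r,t\in\Q$ with $art\leq R$ and $a'rt\leq R$. In every term $aa'r\leq R^2$. A given $q\in\Q$ has $\prod_{p\mid q}3$ factorisations $q=aa'r$, and for each of them the sum of $\sigma_t$ over the permitted $t$ is at most $H$.
\end{proof}

In particular $\gamma_1\leq1$. So if we define $u$ on $\Z_N=\{1,\dots,N\}$ by
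\begin{equation}\label{u-def}
u:=\sum_{q\in\Q,\ 1<q\leq R^2}\gamma_qe_q,
\end{equation}
then $H1_S\leq\nu\leq1+u$. Of the assertions in Proposition \ref{majorant}, only the bound for $\|u\|_{U^s}$ is left.

\section{A correlation estimate for the $e_q$}\label{sec-cor}

We use three evident properties of $e_p$: it is bounded in magnitude by $1$, its mean over a period is zero, and the mean of $|e_p|$ is at most $2/p$. Below, $\omega$ ranges over the $m$ elements of $\{0,1\}^s$. For $x\in\Z_N^{s+1}$, let $n_\omega(x)$ be the representative of $\ell_\omega(x)$ in $\{1,\dots,N\}$.

\begin{lemma}[Correlations along a cube]\label{cube}
Let $(q_\omega)$ be elements of $\Q$ with least common multiple $D$. Then
\[ \Big|\E_{x\in\Z_N^{s+1}}\prod_\omega e_{q_\omega}(n_\omega(x))\Big|\leq\prod_{p\mid D}\frac4{p^2}+O\Big(\frac DN\Big). \]
\end{lemma}

\begin{proof}
The average is unchanged if we replace $x$ by $x+y$ and also average over $y\in\{0,\dots,D-1\}^{s+1}$. Each $n_\omega(x)$ is uniformly distributed, so those $x$ for which some $n_\omega(x)$ exceeds $N-(s+1)D$ contribute $O(D/N)$. For any other $x$ there is no wraparound: $n_\omega(x+y)=n_\omega(x)+\ell_\omega(y)$ as integers. By the Chinese remainder theorem, the average over $y$ is then
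\[ \prod_{p\mid D}\ \E_{y\in\Z_p^{s+1}}\prod_{\omega:\ p\mid q_\omega}e_p\big(n_\omega(x)+\ell_\omega(y)\big). \]
If $p$ divides exactly one $q_\omega$, the factor at $p$ is the mean of $e_p$, which is zero. Otherwise $p$ divides $q_\omega$ and $q_{\omega'}$ for some $\omega\neq\omega'$. The forms $\ell_\omega$ and $\ell_{\omega'}$ are distinct modulo $p$ and both have $y_0$-coefficient $1$, so they are linearly independent modulo $p$. Their values are thus independent and uniform on $\Z_p$. Bounding any remaining copies of $e_p$ by $1$, we find that the factor at $p$ has magnitude at most $(2/p)^2$.
\end{proof}

\begin{remark}
The principle that each prime must divide at least two of the moduli is familiar from \cite{mv}. For Gowers norms of related Ramanujan expansions, see \cite{ffklms}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{majorant}]
Insert \eqref{u-def} into the definition of the Gowers norm. Lemma \ref{cube} gives
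\[ \|u\|_{U^s}^m\leq\sum_{(q_\omega)}\Big(\prod_\omega|\gamma_{q_\omega}|\Big)\Big(\prod_{p\mid D}\frac4{p^2}+O\Big(\frac DN\Big)\Big), \]
where the $q_\omega\in\Q$ satisfy $1<q_\omega\leq R^2$, and $D>1$ is their least common multiple.

All the primes involved are at least $3$, so $|\gamma_q|\leq q\leq R^2$. Thus the number of tuples, the product of the $|\gamma_{q_\omega}|$, and $D$ are each at most $R^{2m}$. The error terms therefore total $O(R^{6m}/N)=O(R^{-m})=O(1/z)$.

A tuple with a given $D$ is determined by the sets $\Omega_p:=\{\omega:p\mid q_\omega\}$ for $p\mid D$, and by Lemma \ref{expansion} we have $\prod_\omega|\gamma_{q_\omega}|\leq\prod_{p\mid D}3^{|\Omega_p|}$. The sum of $3^{|\Omega|}$ over all $\Omega\subseteq\{0,1\}^s$ is $4^m$. Hence the remaining terms total at most
\[ \sum_{D\in\Q,\ D>1}\ \prod_{p\mid D}\frac{4^{m+1}}{p^2}\leq\exp\Big(4^{m+1}\sum_{p>z}\frac1{p^2}\Big)-1\ll\frac1z. \]
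So $\|u\|_{U^s}\ll z^{-1/m}$. This proves the proposition, and with it Theorems \ref{mainthm} and \ref{sz-primes}.
\end{proof}

\section{Further remarks}

Very little about the primes was used. The argument of \S\ref{sec-maj} finds a $k$-term progression in any set $S\subseteq[1,N/2)$ of size $\gg N\log\log N/\log N$ which misses one residue class modulo each prime between $(\log N)^{2km}$ and $N^{1/(7m)}$, provided that $N$ is large.

Some rate of decay is essential in Theorem \ref{transfer}. Shao \cite{shao-uniform} has shown that for no fixed $r$ does the hypothesis $\|u\|_{U^r}=o(1)$ give a positive lower bound for $T(f)$, even when $k=3$. It is the gap between $w$ and $z$ that supplies the rate for the primes.

The simplification has one cost. Green and Tao remark in \cite[\S11]{gt} that their $W$ may be taken to be bounded, which yields $\gg X^2/\log^kX$ progressions of primes up to $X$. Our $W$ must grow with $X$, and every progression we find has common difference divisible by $W$. The bound $T(f)\gg1$ gives $\gg N^2/\log^kN=X^{2-o(1)}$ progressions, but not that sharper count. This has no bearing on Theorems \ref{mainthm} and \ref{sz-primes}.

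\begin{thebibliography}{99}

\bibitem{cfz} D. Conlon, J. Fox and Y. Zhao, \emph{A relative Szemer\'edi theorem,} Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{cfz-exp} D. Conlon, J. Fox and Y. Zhao, \emph{The Green--Tao theorem: an exposition,} EMS Surv. Math. Sci. \textbf{1} (2014), 249--282.

\bibitem{cfz-note} D. Conlon, J. Fox and Y. Zhao, \emph{Linear forms from the Gowers uniformity norm,} arXiv:1305.5565.

\bibitem{vdc} J.G. van der Corput, \emph{\"Uber Summen von Primzahlen und Primzahlquadraten,} Math. Ann. \textbf{116} (1939), 1--50.

\bibitem{dk} P. Dodos and V. Kanellopoulos, \emph{Uniformity norms, their weaker versions, and applications,} Acta Arith. \textbf{203} (2022), 251--270.

\bibitem{ffklms} J. Fornal, A. Fragkos, B. Krause, M. Lacey, H. Mousavi and Y.-C. Sun, \emph{The Wiener Wintner theorem along the primes,} arXiv:2601.10459.

\bibitem{gowers} W.T. Gowers, \emph{A new proof of Szemer\'edi's theorem,} Geom. Funct. Anal. \textbf{11} (2001), 465--588.

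\bibitem{gowers-hb} W.T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem,} Bull. London Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{gt} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions,} Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{gt-rest} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications,} J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem{hw} G.H. Hardy and E.M. Wright, \emph{An introduction to the theory of numbers,} 5th ed., Oxford University Press, 1979.

\bibitem{mv} H.L. Montgomery and R.C. Vaughan, \emph{On the distribution of reduced residues,} Ann. of Math. \textbf{123} (1986), 311--333.

\bibitem{openai} OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions,} preprint (2026), \texttt{github.com/openai/math}.

\bibitem{rr} O. Ramar\'e and I.Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences,} J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 559--581.

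\bibitem{rttv} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{Dense subsets of pseudorandom sets,} Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 76--85.

\bibitem{rw} L. Rimani\'c and J. Wolf, \emph{Szemer\'edi's theorem in the primes,} arXiv:1709.04719.

\bibitem{selberg} A. Selberg, \emph{On an elementary method in the theory of primes,} Norske Vid. Selsk. Forh. (Trondheim) \textbf{19} (1947), 64--67.

\bibitem{shao-narrow} X. Shao, \emph{Narrower arithmetic progressions in the primes,} arXiv:2611.23488.

\bibitem{shao-uniform} X. Shao, \emph{Gowers-uniform sets with few arithmetic progressions,} arXiv:2611.29676.

\bibitem{szemeredi} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression,} Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{tao-note} T. Tao, \emph{A remark on Goldston--Y{\i}ld{\i}r{\i}m correlation estimates,} unpublished note.

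\bibitem{tt} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions,} arXiv:2107.02158.

\bibitem{tw} J. Ter\"av\"ainen and M. Wang, \emph{On the Green--Tao theorem for sparse sets,} arXiv:2603.09281.

\bibitem{varnavides} P. Varnavides, \emph{On certain sets of positive density,} J. London Math. Soc. \textbf{34} (1959), 358--360.

\bibitem{zhao} Y. Zhao, \emph{An arithmetic transference proof of a relative Szemer\'edi theorem,} Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 255--261.

\end{thebibliography}

\end{document}
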